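\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\cA}{\mathcal{A}}

\title{A Short Proof of the Decomposition of some\\ Witten--Reshetikhin--Turaev Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Korinman's theorem on the irreducible factors of the ${\rm SU}(2)$ Witten--Reshetikhin--Turaev representations at the levels $4r$, $2r^2$ and $2r_1r_2$ in genus $2$, and at level $18$ in higher genus. The proof rests on an elementary property of tridiagonal matrices. It uses no formula for $6j$-symbols and needs no restriction on the odd primes $r_1\neq r_2$. The same method gives irreducibility in every genus $g\geq 2$ at every level $p\equiv 2\pmod 4$.
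\end{abstract}

\section{Introduction}

The topological quantum field theories predicted by Witten \cite{Wi} and constructed by Reshetikhin and Turaev \cite{RT} provide, for each even level $p\geq 6$ and each closed oriented surface $\Sigma_g$, a finite-dimensional representation
\[
\rho_{p,g}\colon\ \widetilde{\operatorname{Mod}}(\Sigma_g)\to \operatorname{GL}(V_p(\Sigma_g))
\]
of a central extension of the mapping class group. We use their skein theoretical description \cite{BHMV}.

Roberts \cite{Ro} showed that $V_p(\Sigma_g)$ is simple when $p/2$ is an odd prime. It is not simple when $4$ divides $p$ \cite{BHMV}, and Andersen and Fjelstad \cite{AF} found further submodules at three exceptional levels. For surfaces with colored points, irreducibility was proved by Koberda and Santharoubane \cite{KS} when one color is $1$, and by Kuperberg and Ming \cite{KM} when $p/2$ is an odd prime. When $p/2$ is composite, a Dehn twist may take the same eigenvalue on several colors, and Roberts' argument breaks down. Korinman \cite{Ko} overcame this for several families of levels. Our purpose is to give a simpler proof of his theorem, in the following form.

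\begin{Theorem}\label{main}
Let $r$ be an odd prime and let $r_1$, $r_2$ be distinct odd primes.
\begin{enumerate}\itemsep=0pt
\item For every $g\geq 2$, the module $V_{18}(\Sigma_g)$ is simple.
\item The module $V_{4r}(\Sigma_2)$ is a direct sum of two simple submodules.
\item The module $V_{2r^2}(\Sigma_2)$ is simple.
\item The module $V_{2r_1r_2}(\Sigma_2)$ is simple.
\end{enumerate}
\end{Theorem}

In \cite{Ko}, the last item carries an extra hypothesis: either $r_1,r_2>37$, or the nonzero color $x$ with trivial twist satisfies $3x>2r_1r_2-4$.

We keep the plan of \cite{Ro,Ko}, which is to show that the vacuum vector is cyclic and then to bound its orbit under the commutant. To carry it out, \cite{Ko} uses the decomposition of the Weil representations \cite{Ko1}, a tensor product of Vandermonde systems, a computation in the group algebra of $H_1(\Sigma_g,\mathbb Z/2\mathbb Z)$, and a determinant of $6j$-symbols which expands into a large polynomial in two variables. We need none of these. Both steps follow from one observation (Lemma~\ref{gap}): a sum of few eigenvectors of a tridiagonal matrix cannot begin with many zero coordinates. It applies because certain curve operators are tridiagonal, a fact known from the work of March\'e and Paul \cite{MP} and reproved below in the form we need. The first item keeps Roberts' argument, as it does in \cite{Ko}.

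The proof of Theorem~\ref{main} occupies Sections~\ref{sec3} and~\ref{sec4}. The last section, on which it does not depend, takes the method further.

\begin{Theorem}\label{odd}
If $p\geq 6$, $p\equiv 2\pmod 4$ and $g\geq 2$, then $V_p(\Sigma_g)$ is simple.
\end{Theorem}

For $g\geq 3$, this was obtained in \cite{Ko} for $p=30,66$ with the help of a computer, and for the levels $2r_1r_2$ under a hypothesis like the one above together with a conjecture on vanishing $6j$-symbols. We are not aware of an earlier proof of the general statement.

\section{Skein description of the representations}

This section only recalls standard material, which can be found in \cite{BHMV,Li,MV}.

\subsection{The spaces $V_p(\Sigma_g)$}

Write $p=2n$ and $k=n-2$. Let $A$ be a primitive $4n$-th root of unity and put $[m]=(A^{2m}-A^{-2m})/(A^2-A^{-2})$. The function $m\mapsto[m]$ is odd and $2n$-periodic, and vanishes exactly on the multiples of $n$. The \emph{colors} are $0,1,\dots,k$. A triple of colors $(a,b,c)$ is \emph{admissible} if $|b-c|\leq a\leq b+c$ and $a+b+c$ is even and at most $2k$.

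The space $V_p(\Sigma_g)$ is a quotient of the Kauffman bracket skein module of a handlebody $H_g$ bounded by $\Sigma_g$. The class $v_0$ of the empty link is the \emph{vacuum vector}. The admissible colorings $\sigma$ of any banded trivalent spine of $H_g$ give a basis $(u_\sigma)$, which is orthogonal for the invariant Hermitian form. The \emph{fusion rule} expresses two parallel strands colored $b$ and $c$ as a linear combination of diagrams in which they merge into one strand colored $a$. Here $a$ runs over the colors such that $(a,b,c)$ is admissible, and every coefficient is nonzero.

\subsection{The representations}

Let $\cA_g$ be the algebra spanned by the image of $\rho_{p,g}$. An orientation preserving homeomorphism of $H_g$ acts on links. The resulting operator belongs to $\cA_g$, is unitary, and fixes $v_0$.

A simple closed curve $\gamma\subset\Sigma_g$ defines a \emph{curve operator} $Z(\gamma)$, which adds to a skein a copy of $\gamma$ pushed into $H_g$. Put
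\[
\lambda_i=-A^{2(i+1)}-A^{-2(i+1)},\qquad \mu_i=(-1)^iA^{i(i+2)}=(-A)^{(i+1)^2-1}\qquad (0\leq i\leq k).
\]
The $\lambda_i$ are distinct, and $Z(\gamma)$ is diagonalizable with eigenvalues among them. The Dehn twist along $\gamma$, suitably normalized, acts by the operator $T_\gamma$ which equals $\mu_i$ on the $\lambda_i$-eigenspace of $Z(\gamma)$. The $T_\gamma$ generate $\cA_g$. If $\gamma$ is a \emph{meridian}, that is, if it bounds a disc in $H_g$, then a skein crossing this disc in a single strand colored $i$ lies in the $\lambda_i$-eigenspace.

The matrices of the $Z(\gamma)$ and $T_\gamma$ have entries in $\mathbb Q(A)$, and a change of $A$ conjugates them by an automorphism of $\mathbb C$. This preserves the lattice of submodules. We may therefore take $A=e^{i\pi/p}$, for which the invariant form is definite (see the norms in \cite[Theorem~4.11]{BHMV}).

Suppose that $H_g$ is obtained by attaching $1$-handles to a disjoint union of handlebodies. The inclusion induces a linear map $\iota$ from the tensor product of their spaces to $V_p(\Sigma_g)$. It intertwines the operators $Z(\gamma)$, hence the $T_\gamma$, for curves which miss the feet of the handles. Any curve can be isotoped off the feet, so $\iota$ maps the submodule generated by the vacuum vector into $\cA_gv_0$.

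In genus one, let $u_i$ be the core of $H_1$ colored $i$, and put $f_\alpha=(-1)^{\alpha-1}u_{\alpha-1}$ for $1\leq\alpha\leq n-1$, with $f_0=f_n=0$. Let $T$ be the twist along the meridian, $\ell$ the longitude, and $S\in\cA_1$ a suitable multiple of the operator exchanging the two curves. Then
\begin{equation}\label{torus}
Tf_\alpha=\mu_{\alpha-1}f_\alpha,\qquad Z(\ell)f_\alpha=-f_{\alpha-1}-f_{\alpha+1},\qquad Sf_\alpha=\sum_{\beta=1}^{n-1}[\alpha\beta]f_\beta .
\end{equation}

\section{The vacuum vector is cyclic}\label{sec3}

Throughout this section and the next, $n$ is one of $2r$, $r^2$, $r_1r_2$. Lemmas~\ref{gap}, \ref{classes}(1), \ref{jacobi} and~\ref{nofixed} hold for every $n$.

\subsection{Two elementary lemmas}

A \emph{Jacobi matrix} is a tridiagonal matrix all of whose entries next to the diagonal are nonzero.

\begin{Lemma}\label{gap}
Let $J=(J_{ij})_{0\leq i,j\leq D}$ be a Jacobi matrix, and let $w=(w_0,\dots,w_D)\neq 0$ be a sum of at most $N$ eigenvectors of $J$.
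\begin{enumerate}\itemsep=0pt
\item We have $w_i\neq 0$ for some $i<N$.
\item If $N\leq D$, then $w_i\neq0$ for some $i$ with $1\leq i\leq 2N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
There is a monic polynomial $P$ of degree $N$ with $P(J)w=0$. The entry $P(J)_{ij}$ vanishes if $|i-j|>N$. If $|i-j|=N$, it is a product of $N$ off-diagonal entries of $J$, so it is nonzero. If the first nonzero coordinate of $w$ had index $i\geq N$, then $(P(J)w)_{i-N}=P(J)_{i-N,i}\,w_i$ would be nonzero. This proves (1). If (2) failed, then $w_0\neq 0$ by (1), and $(P(J)w)_N=P(J)_{N,0}\,w_0$ would be nonzero.
\end{proof}

Call $\alpha,\beta\in\{1,\dots,n-1\}$ \emph{equivalent} if $\mu_{\alpha-1}=\mu_{\beta-1}$. Since $-A$ has order $4n$, this means $\alpha^2\equiv\beta^2\pmod{4n}$. In particular, equivalent integers have the same parity.

\begin{Lemma}\label{classes}\quad
\begin{enumerate}\itemsep=0pt
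\item We have $\mu_i\neq\mu_{i+2}$ for $0\leq i\leq k-2$.
\item If $n=r^2$, every $\alpha$ prime to $r$ is alone in its class.
\item If $n=2r$, the class of $\alpha$ is contained in $\{\alpha,n-\alpha\}$, and $2$ is alone in its class.
\item If $n=r_1r_2$, the class of $1$ is $\{1,\nu\}$, where $11\leq\nu\leq n-2$. If $\beta\neq\alpha$ is equivalent to $\alpha$, then $\beta\equiv\pm\nu\alpha\pmod{2n}$. In particular, each class has at most two elements.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We have $(i+3)^2-(i+1)^2=4(i+2)$ and $0<i+2<n$.

(2) If $\beta$ is equivalent to $\alpha$, then $r^2$ divides $(\alpha-\beta)(\alpha+\beta)$. The factors are even and not both divisible by $r$, so $2n$ divides one of them. Hence $\beta=\alpha$.

(3) Equivalence gives $\beta\equiv\pm\alpha\pmod{2r}$. Moreover $(n-2)^2-2^2=4r(r-2)$ is not divisible by $8r$.

(4) By the Chinese remainder theorem, $1$ has four square roots $\pm1,\pm\nu$ modulo $2n$, where $1<\nu<n$, and $\alpha^2\equiv\beta^2$ implies that $\beta\equiv\pm\alpha$ or $\pm\nu\alpha\pmod{2n}$. As $\nu=2m+1$ is odd, we have $\nu\leq n-2$ and $\nu^2\equiv1\pmod{4n}$. Thus $n$ divides the even number $m(m+1)$. Hence $m(m+1)\geq 2n\geq 30$ and $m\geq5$.
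\end{proof}

\subsection{Genus one}

\begin{Proposition}\label{genus1}
The vacuum vector $f_1$ is cyclic in $V_p(\Sigma_1)$.
\end{Proposition}

\begin{proof}
Put $M=\cA_1f_1$. This space is stable under the spectral projectors of $T$, and all coordinates of $Sf_1$ are nonzero. So $f_\alpha\in M$ whenever $\alpha$ is alone in its class.

Put $N=r-1$ if $n=r^2$, and $N=2$ if $n=2r$. In both cases Lemma~\ref{classes} shows that $f_1,\dots,f_N\in M$ and that each class has at most $N$ elements. An eigenvector of $T_\ell$ in $M^\perp$ would be a sum of at most $N$ eigenvectors of the Jacobi matrix $Z(\ell)$, and its first $N$ coordinates would vanish. Lemma~\ref{gap}(1) excludes this, so $M^\perp=0$.

Let $n=r_1r_2$. Projecting $Sf_1$ on the span of $f_1$ and $f_\nu$ shows that $f_\nu\in M$. For a class $\{\alpha,\beta\}$ with two elements, the projections of $Sf_1$ and $Sf_\nu$ on the span of $f_\alpha$ and $f_\beta$ are
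\[
[\alpha]f_\alpha+[\beta]f_\beta\qquad\text{and}\qquad \pm\big([\beta]f_\alpha+[\alpha]f_\beta\big).
\]
We have $[\alpha]^2-[\beta]^2=[\alpha+\beta][\alpha-\beta]\neq0$, because $n$ is odd while $\alpha\pm\beta$ are nonzero even integers of absolute value less than $2n$. Hence $f_\alpha,f_\beta\in M$.
\end{proof}

\subsection{Genus two}

\begin{Proposition}\label{genus2}
The vacuum vector is cyclic in $V_p(\Sigma_2)$.
\end{Proposition}

View $H_2$ as the product of a disc with two holes and an interval. Three disjoint arcs joining the boundary circles in pairs give three meridians $\gamma_1,\gamma_2,\gamma_3$, where $\gamma_1$ comes from the arc joining the two holes. An arc separating the two holes gives a separating meridian $\delta$, which meets $\gamma_1$ twice and misses $\gamma_2$ and $\gamma_3$. We obtain two orthogonal bases:
\begin{itemize}\itemsep=0pt
\item the theta graphs $\Theta(a,b,c)$, with colors $a,b,c$ on the edges dual to $\gamma_1,\gamma_2,\gamma_3$;
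\item the eyeglass graphs $E(b,d,c)$, with colors $b,d,c$ on the edges dual to $\gamma_2,\delta,\gamma_3$.
\end{itemize}
Every permutation of the $\gamma_i$ is induced by an orientation preserving homeomorphism of $H_2$. It permutes the arguments of $\Theta$, up to nonzero scalars. We call these homeomorphisms \emph{symmetries}.

Let $L(b,c)$ be the joint eigenspace of $Z(\gamma_2)$ and $Z(\gamma_3)$ for the eigenvalues $\lambda_b$ and $\lambda_c$. On it, $Z(\gamma_1)$ has simple spectrum, with eigenvectors $\Theta(a,b,c)$ for $a=|b-c|,|b-c|+2,\dots$. Likewise $Z(\delta)$ has simple spectrum, with eigenvectors $E(b,d,c)$ for $d=0,2,\dots$, where $d\leq2\min(b,c)$.

\begin{Lemma}\label{jacobi}
No proper nonzero subspace of $L(b,c)$ is stable under both $Z(\gamma_1)$ and $Z(\delta)$. In the basis $\Theta(a,b,c)$, ordered by increasing $a$, the operator $Z(\delta)$ is a Jacobi matrix.
\end{Lemma}

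\begin{proof}
The vector $E(b,0,c)$ consists of two disjoint loops. Fusing them across the disc bounded by $\gamma_1$ shows that it has a nonzero coordinate on every $\Theta(a,b,c)$. A nonzero stable subspace contains some $\Theta(a,b,c)$, so it is not orthogonal to $E(b,0,c)$. Being stable under $Z(\delta)$, it contains $E(b,0,c)$. Being stable under $Z(\gamma_1)$, it then contains every $\Theta(a,b,c)$.

The skein $Z(\delta)\Theta(a,b,c)$ crosses the same disc in three strands, colored $a$, $1$ and $1$. Fusing them produces only the colors $a-2$, $a$, $a+2$, so $Z(\delta)$ is tridiagonal. If an entry next to the diagonal vanished, a proper initial or final segment of the basis would span a stable subspace.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{genus2}]
Put $M=\cA_2v_0$. Cutting $H_2$ along the disc bounded by $\delta$ gives two solid tori, and $E(b,0,c)=\iota(u_b\otimes u_c)$. So $E(b,0,c)\in M$ for all $b$ and $c$, by Proposition~\ref{genus1}.

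Suppose that some $\Theta(a,b,c)$ is not in $M$, and choose one with $a+b+c$ minimal. Using a symmetry, we may assume $a\geq b\geq c$. By minimality, $M$ contains the basis vectors $\Theta(b-c,b,c),\dots,\Theta(a-2,b,c)$ of $L(b,c)$. Their number is the integer
\[
N=\frac{a-b+c}{2}\geq\Big\lceil\frac c2\Big\rceil .
\]
Since $M\cap L(b,c)$ is a proper $T_\delta$-stable subspace of $L(b,c)$, there is an eigenvector $w\in L(b,c)$ of $T_\delta$ orthogonal to it. Its first $N$ coordinates in the theta basis vanish.

Now expand $w$ in the vectors $E(b,d,c)$. The value $d=0$ does not occur, since $E(b,0,c)\in M$. No two consecutive terms of the sequence $2,4,\dots,2c$ occur, by Lemma~\ref{classes}(1). Thus $w$ is a sum of at most $\lceil c/2\rceil\leq N$ eigenvectors of the Jacobi matrix $Z(\delta)$. This contradicts Lemma~\ref{gap}(1).
\end{proof}

\section{The irreducible factors}\label{sec4}

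Let $\cA_g'$ be the commutant of $\cA_g$, and put $W=\cA_g'v_0$. When $v_0$ is cyclic, the map $\theta\mapsto\theta v_0$ is injective on $\cA_g'$. As the representation is unitary, $\dim W$ is then the sum of the squares of the multiplicities of the simple factors.

An element of $\cA_g$ which fixes $v_0$ fixes every vector of $W$. This applies to homeomorphisms of $H_g$ and to twists along meridians. In particular, for any spine, the vectors of $W$ involve only colorings all of whose colors $i$ satisfy $\mu_i=1$.

\subsection{The cases $p=2r^2$ and $p=18$}

If $n=r^2$, only the color $0$ satisfies $\mu_i=1$, by Lemma~\ref{classes}(2). So $W=\mathbb Cv_0$ in every genus. With Proposition~\ref{genus2}, this proves item~3 of Theorem~\ref{main}.

For item~1, it remains to see that $v_0$ is cyclic in every genus when $n=9$. Since $3$ and $6$ have different parities, Lemma~\ref{classes}(2) shows that the $\mu_i$ are distinct. So each $Z(\gamma)$ is a polynomial in $T_\gamma$. Write $H_g$ as a thickened planar surface. The skein relations resolve any link into disjoint simple curves on the top face, so $V_{18}(\Sigma_g)$ is spanned by the images of $v_0$ under products of curve operators. \qed

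\subsection{The case $p=4r$}

By Lemma~\ref{classes}(3), a vector of $W\subset V_{4r}(\Sigma_2)$ involves only the colors $0$ and $k$. It is therefore a combination of
\[
v_0,\qquad\Theta(0,k,k),\qquad\Theta(k,0,k),\qquad\Theta(k,k,0).
\]
It is fixed by a symmetry which permutes the last three lines cyclically, so its first two coordinates determine it. Hence $\dim W\leq2$. On the other hand, $V_{4r}(\Sigma_2)$ has a proper nonzero submodule \cite[Section~7]{BHMV} (see also \cite[Theorem~2]{AF}). With Proposition~\ref{genus2}, this proves item~2. \qed

\subsection{The case $p=2r_1r_2$}

\begin{Lemma}\label{nofixed}
Suppose that at most $N$ colors $i$ satisfy $\mu_i=1$, and that the nonzero ones all exceed $4N$. If $1\leq j\leq k-1$, no nonzero vector of $L(j,j)$ is fixed by both $T_{\gamma_1}$ and $T_\delta$.
\end{Lemma}

\begin{proof}
Both bases of $L(j,j)$ are indexed by the colors $0,2,\dots,2D$, where $D=\min(j,k-j)\geq1$. A nonzero fixed vector involves $N'\leq N$ of the vectors $E(j,d,j)$. Moreover $N'\leq D$, because $\mu_2\neq1$. Its coordinates on $\Theta(2i,j,j)$ vanish for $1\leq i\leq2N$. This contradicts Lemma~\ref{gap}(2) for the Jacobi matrix $Z(\delta)$.
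\end{proof}

Let $n=r_1r_2$. By Lemma~\ref{classes}(4), the colors with $\mu_i=1$ are $0$ and $x=\nu-1$, and $10\leq x\leq k-1$. So Lemma~\ref{nofixed} applies with $N=2$ and $j=x$. Let $w\in W\subset V_p(\Sigma_2)$. Its orthogonal projection on $L(x,x)$ is fixed by $T_{\gamma_1}$ and $T_\delta$, so it vanishes. Any nonzero admissible triple with entries in $\{0,x\}$ has at least two entries equal to $x$, so a symmetry moves the corresponding theta vector into $L(x,x)$. Hence $w\in\mathbb Cv_0$. With Proposition~\ref{genus2}, this proves item~4 and completes the proof of Theorem~\ref{main}. \qed

\section{Generalization in higher genus}

We now prove Theorem~\ref{odd}. Let $n\geq3$ be any odd integer. A \emph{core} of $H_g$ is a framed knot $C$ such that $H_g$ is obtained from a tubular neighborhood of $C$ by attaching $1$-handles. Orientation preserving homeomorphisms of $H_g$ act transitively on cores. Let $C(j)$ denote the core $C$ colored $j$.

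\begin{Lemma}\label{cores}
The colored cores span $V_p(\Sigma_g)$.
\end{Lemma}

\begin{proof}
We use induction on $g$, the case $g=1$ being clear. Let $K$ be the span of the colored cores. It is stable under twists along meridians. Fix a trivalent spine with no separating edge, and hence with no loop. Suppose that some $u_\sigma$ is not in $K$, and choose $\sigma$ with minimal sum of colors. No color of $\sigma$ is $0$: otherwise $u_\sigma$ would come from a handlebody of genus $g-1$, whose cores are cores of $H_g$.

Let $e$ be an edge of maximal color $a$. Denote the other colors at its two ends by $b,c$ and $b',c'$, in such a way that $b-c\geq|b'-c'|$. Let $L$ be spanned by the colorings which agree with $\sigma$ outside $e$. In this basis the color of $e$ runs through $b-c,b-c+2,\dots$, and $\dim L\leq c+1$. As $a\geq b$, at least $\lceil c/2\rceil$ basis vectors precede $u_\sigma$, and they belong to $K$.

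A Whitehead move on $e$ gives a second basis of $L$. It consists of eigenvectors of $Z(\delta)$, where $\delta$ is the meridian of the new edge, and its colors $d$ also form a progression of step $2$. The first vector of the old basis has a nonzero coordinate on every vector of the new one. Indeed, each such coordinate is a nonzero multiple of a tetrahedron with a vertex colored $(b-c,c,b)$. When one color at a vertex is the sum of the other two, the sum in the tetrahedron formula \cite[Theorem~2]{MV} has a single term. Up to sign, it is a quotient of products of factorials $[m]!$ with $m<n$, so it is nonzero. (This remark is used in \cite[Section~4.1]{KM} for $n$ prime.) The proof of Lemma~\ref{jacobi} now applies, with the two bases exchanged in its first paragraph. It shows that $Z(\delta)$ is a Jacobi matrix in the old basis.

We have $\mu_d\neq\mu_{d+2}$. Also $\mu_d\neq\mu_{d+4}$, since $(d+5)^2-(d+1)^2=8(d+3)$, $n$ is odd and $0<d+3<n$. So an eigenvector of $T_\delta$ in $L$ is a sum of at most $\lceil(c+1)/3\rceil$ eigenvectors of $Z(\delta)$. As $c\geq1$, this number is at most $\lceil c/2\rceil$. An eigenvector orthogonal to $K\cap L$ thus contradicts Lemma~\ref{gap}(1).
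\end{proof}

The vacuum vector need not be cyclic in genus one, but a weaker statement is enough. It is an instance of the Galois symmetry of modular data \cite{CG,Ba}, and we check it directly.

\begin{Lemma}\label{gauss}
Some invertible element of $\cA_1$ sends $u_0$ to $u_1$.
\end{Lemma}

\begin{proof}
Put $\zeta=-A$ and extend $\alpha\mapsto f_\alpha$ to an odd function on $\mathbb Z/2n\mathbb Z$. After rescaling $S$ and $T$, the formulas \eqref{torus} read $Tf_\alpha=\zeta^{\alpha^2}f_\alpha$ and $Sf_\alpha=\sum_\beta\zeta^{2\alpha\beta}f_\beta$, with sums over $\mathbb Z/2n\mathbb Z$. Let $\tau=n+2$, let $\tau'$ be its inverse modulo $4n$, and put $G=\sum_\beta\zeta^{\tau'\beta^2}$. Completing the square gives
\[
T^\tau ST^{\tau'}Sf_1=\sum_{\alpha,\beta}\zeta^{\tau\alpha^2+\tau'\beta^2+2\beta(1+\alpha)}f_\alpha
=G\sum_\alpha\zeta^{\tau\alpha^2-\tau(1+\alpha)^2}f_\alpha=-G\zeta^{-\tau}Sf_\tau .
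\]
The involution $\varepsilon\colon f_\alpha\mapsto(-1)^\alpha f_\alpha$ is a polynomial in $T$, and $\varepsilon Sf_\tau=Sf_{\tau+n}=Sf_2$. So the invertible operator $S^{-1}\varepsilon T^\tau ST^{\tau'}S$ sends $f_1$ to a multiple of $f_2$.
\end{proof}

The next argument exploits the color $1$, in the spirit of \cite{KS}.

\begin{Lemma}\label{cyclic}
The vacuum vector is cyclic in $V_p(\Sigma_g)$ for every $g\geq2$.
\end{Lemma}

\begin{proof}
Put $M=\cA_2v_0$. By Lemma~\ref{gauss}, applied to the second solid torus, $E(j,0,0)\in M$ if and only if $E(j,0,1)\in M$. In particular $L(0,1)\subset M$.

The space $L(j,1)$ has dimension at most $2$, and $T_{\gamma_1}$ and $T_\delta$ have simple spectrum on it by Lemma~\ref{classes}(1). By Lemma~\ref{jacobi}, it is contained in $M$ as soon as it meets $M$ nontrivially. For $j<k$, a symmetry carries $\Theta(j+1,j,1)\in L(j,1)$ into $L(j+1,1)$. By induction, $M$ contains every $L(j,1)$, and hence every colored core $E(j,0,0)$. Applying $\iota$, we see that $\cA_gv_0$ contains a core of each color. It therefore contains all colored cores, and Lemma~\ref{cores} finishes the proof.
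\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd}]
We first check the hypothesis of Lemma~\ref{nofixed}. Let $t$ be the number of distinct primes dividing $n$. The colors with $\mu_i=1$ are the colors $2m$ such that $n$ divides $m(m+1)$. This congruence has $2^t$ solutions modulo $n$, paired by $m\mapsto n-1-m$. So there are $N=2^{t-1}$ such colors. If $2m$ is a nonzero one, then $t\geq2$ and
\[
m(m+1)\geq2n\geq6\cdot5^{t-1}>2^t(2^t+1).
\]
Hence $2m>4N$, as required.

By Lemma~\ref{cyclic}, it suffices to show that a vector $w\in\cA_g'v_0$ orthogonal to $v_0$ is zero. Build $H_g$ from $H_2$ by attaching $1$-handles away from the $\gamma_i$ and $\delta$. The map $\iota\colon V_p(\Sigma_2)\to V_p(\Sigma_g)$ and its adjoint $\iota^*$ intertwine the twists along these meridians, so these twists fix $\iota^*w$. For $j\geq1$, the projection of $\iota^*w$ on $L(j,j)$ vanishes. This is clear if $\mu_j\neq1$. If $\mu_j=1$, then $j$ is even while $k$ is odd, and Lemma~\ref{nofixed} applies.

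Thus $w$ is orthogonal to $\iota\Theta(0,j,j)$, which is a core colored $j$. Since $w$ is fixed by the homeomorphisms of $H_g$, it is orthogonal to all colored cores. By Lemma~\ref{cores}, $w=0$.
\end{proof}

\end{document}
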